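\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\large\bfseries Existence and exact optimality of order-of-addition designs\\ at large run sizes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\itshape Abstract:} An order-of-addition orthogonal array is optimal under the pair-wise ordering model, and with $m\geq4$ components its run size must be a multiple of twelve. We show that this condition is also sufficient from $Cm^{5/2}\log^3m$ runs onwards, where $C$ is an absolute constant. For $m\geq25$ we then find $D$- and $I$-optimal designs, and the largest determinant in closed form, at every run size in this range that is congruent to $\pm3$ or $\pm4$ modulo twelve. In particular, the exact design problem is solved at all large multiples of four. At every other large run size $n$ we give a design whose determinant is within a factor $1+O(m^3/n^2)$ of the maximum. The designs are built from two-level orthogonal arrays and affine planes. The proof of optimality shows that the smallest possible departure from the full design is described by a tree whose interior vertices form a path. Corresponding results hold for foldover designs.
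\end{quotation}

\section{Introduction}

Each run of an order-of-addition (OofA) experiment is one of the $m!$ orders of $m$ components. The pair-wise ordering (PWO) model of Van Nostrand (1995) has an intercept and one parameter for each pair of components, $p=\binom m2+1$ parameters in all. The full design is optimal for this model (Peng, Mukerjee and Lin, 2019), and so is any design with the same moment matrix. Such designs are the order-of-addition orthogonal arrays (OofA-OAs) of Voelkel (2019). Two questions follow. For which run sizes does an OofA-OA exist, and which design is best when there is none?

For $m\geq4$ the run size $n$ of an OofA-OA is a multiple of 12, and $n\geq p$. Arrays with few components have been found by enumeration and search (Tsai, 2022; Schoen and Mee, 2023). The general constructions in the statistical literature that we know of have run sizes that grow faster than any power of $m$ (Peng, Mukerjee and Lin, 2019; Chen, Mukerjee and Lin, 2020). Polynomial sizes follow from work in combinatorics, because a list of orders that is uniform on every four components is an OofA-OA. Such lists are given by Kuperberg, Lovett and Peled (2017) and Gentle (2023), and the smallest published ones that we know of have $O(m^3\log^6m)$ orders (Tarui, Itoh and Takei, 2003). These results concern particular run sizes. Theorem~\ref{thm:exist} gives an array at \emph{every} multiple of 12 from $Cm^{5/2}\log^3m$ onwards.

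Georgiou, Evangelaras and Stylianou (2026), referred to below as GES, took up the second question. They proved that an OofA-OA with one added run is optimal, which settles $n\equiv1\pmod{12}$ provided that the array exists. They also bounded the distance from the full design at every run size, and they left the optimal designs at most run sizes open. For $m\geq25$ and large $n$, Theorem~\ref{thm:opt} gives them in four further residue classes, none of which is next to a multiple of 12. In these classes $n/3$ or $n/4$ is not an integer, and the resulting errors in the moment matrix can be arranged in very many ways. We show that the best arrangement comes from a single linear order. Theorem~\ref{thm:all} covers all residue classes with a small relative error in the determinant itself. It shows that the classical maximal determinants for two-level designs (Ehlich, 1964; Wojtas, 1964; Galil and Kiefer, 1980) govern the PWO model too, up to that error.

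We use the representation of the PWO factors by triples from GES, the classical reduction of inner products modulo four, a recursion on affine planes (Tarui, Itoh and Takei, 2003; Yuster, 2020), and the characterisation of trees by their quartets (Colonius and Schulze, 1981; Bandelt and Dress, 1986).

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:results} states the results. They are proved in Sections~\ref{sec:construct}, \ref{sec:bounds} and~\ref{sec:other}. Section~\ref{sec:fold} gives the consequences for foldover designs, and Section~\ref{sec:end} says what has not been settled here.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model and the criteria}

Throughout, $m\geq4$, $q=\binom m2$, $p=q+1$ and $\nu=m+1$. The letter $C$ denotes absolute constants, not always the same, and the constants in $O(\cdot)$ are absolute. The norm $\|\cdot\|$ is the Frobenius norm.

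For an order $a$ let $z_{ij}(a)=1$ if $i$ precedes $j$ and $z_{ij}(a)=-1$ otherwise. The vector $x(a)$ consists of $1$ and the $z_{ij}(a)$ with $i<j$. A design $D$ is a list of $n$ orders, repetitions allowed, and its information matrix is
\[
 A_D=\sum_{a\in D}x(a)x(a)^\top .
\]
The moment matrix $M_F=\diag(1,\Sigma)$ of the full design has unit diagonal. The moment of $z_{ji}z_{ki}$ is $1/3$ for distinct $i,j,k$, the remaining moments are zero, and $\det\Sigma=(m+1)^{m-1}/3^q$ (Peng, Mukerjee and Lin, 2019). A design is an OofA-OA if $A_D=nM_F$. It is $D$-optimal if it maximises $\det A_D$, and $I$-optimal if it minimises $I(D)=n\tr(A_D^{-1}M_F)$, among all designs with $n$ runs.

For an order $w$ we define a second matrix $M_w$. It agrees with $M_F$, except that the moment of $z_{ji}z_{ki}$ is $1$ if $i$ is the last of $i,j,k$ in $w$ and $0$ otherwise.

\subsection{Triples}\label{sec:triples}

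Adjoin a label $0$ that precedes all components in every run. For distinct labels put $u_{ijk}=z_{ij}+z_{jk}+z_{ki}$. This takes the values $\pm1$, is alternating in its indices, and satisfies
\begin{equation}\label{eq:cocycle}
 u_{abc}=u_{abd}+u_{bcd}+u_{cad}.
\end{equation}
Our matrices are indexed by the triples of the $\nu$ labels, each with a chosen orientation, and by one further index $\emptyset$ with $u_\emptyset=1$. Put $v_\emptyset=1$ and $v_T=(3/\nu)^{1/2}$ for a triple $T$, so that $\sum_Tv_T^2=p$. Lemma~2 of GES states the following two facts.
\begin{itemize}
\item The vector with entries $v_Tu_T(a)$ equals $Px(a)$ for a matrix $P$ with $P^\top P=M_F^{-1}$.
\item The mean $R_{ST}$ of $u_Su_T$ over the full design is $1$ if $S=T$, is $\pm1/3$ if $S$ and $T$ share exactly two labels, and is $0$ otherwise.
\end{itemize}
Given a design $D$ and a number $n_0>0$, define
\begin{equation}\label{eq:y}
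 y_{ST}=\sum_{a\in D}u_S(a)u_T(a)-n_0R_{ST},\qquad E_{ST}=v_Sv_Ty_{ST}.
\end{equation}
Then $E=P(A_D-n_0M_F)P^\top$ has the same nonzero eigenvalues as $M_F^{-1}A_D-n_0I$. Hence
\begin{equation}\label{eq:det}
 \det A_D=n_0^p\det\Sigma\,\det(I+E/n_0),\qquad \tr E=(n-n_0)p .
\end{equation}
Since the trace is fixed, both criteria ask for the minimum over nonsingular designs of
\[
 \Psi(E)=\tr\psi(E/n_0),
\]
with $\psi(x)=x-\log(1+x)$ for the $D$-criterion and $\psi(x)=x^2/(1+x)$ for the $I$-criterion. In both cases $\psi(x)=\sum_{k\geq2}\alpha_kx^k$ for $|x|<1$, where $\alpha_2\geq1/2$ and $|\alpha_k|\leq1$. Also $\psi(x)\leq2x^2$ for $|x|\leq1/2$ and $\psi(x)\geq\min(x^2,1)/4$ for $x>-1$. The last inequality shows that, for $n_0\geq12p$,
\begin{equation}\label{eq:apriori}
 \Psi(E)\leq32p^2/n_0^2\quad\text{implies}\quad\|E\|\leq12p .
\end{equation}
Finally, put $\bar u_T=\sum_{a\in D}u_T(a)$. Since $(1+u_S)(1+u_T)$ is divisible by four,
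\begin{equation}\label{eq:mod4}
 \sum_{a\in D}u_S(a)u_T(a)\equiv-n-\bar u_S-\bar u_T\pmod4 .
\end{equation}

\section{Orthogonal arrays and optimal designs}\label{sec:results}

\begin{theorem}\label{thm:exist}
There is an absolute constant $C$ such that, for every $m\geq4$, an OofA-OA with $n_0$ runs exists
\begin{enumerate}
\item[(i)] for every multiple $n_0$ of $12$ with $n_0\geq Cm^{5/2}\log^3m$;
\item[(ii)] for every multiple $n_0$ of a certain integer $d_m\leq Cm\log m$ with $n_0\geq Cm^2\log m$.
\end{enumerate}
More generally, for these $n_0$, every order $w$ and every $s\in\{-1,0,1\}$, there is a design that contains $w$ and has information matrix $n_0M_F+4sM_w$.
\end{theorem}

Put $\ell_0=1$ and $\ell_k=3k(m-k)/(m+1)$ for $k=1,\ldots,m-1$.

\begin{theorem}\label{thm:opt}
There is an absolute constant $C$ with the following property. Let $m\geq25$ and $n=n_0+r\geq Cm^2$, where $n_0$ is a multiple of $12$ and $r\in\{\pm3,\pm4\}$. Put $s=\sgn r$ and $\eps=r-4s$. Then every design with $n$ runs satisfies
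\begin{equation}\label{eq:main}
 \det A_D\leq\det\Sigma\;n_0^{p-m}\prod_{k=0}^{m-1}(n_0+4s\ell_k)
 \left(1+\eps\sum_{j=0}^{m-1}\frac{\ell_j}{n_0+4s\ell_j}\right),
\end{equation}
where the last factor is outside the product. Any design with
\begin{equation}\label{eq:target}
 A_D=n_0M_F+4sM_w+\eps\,x(w)x(w)^\top
\end{equation}
for an order $w$ attains this bound, and is both $D$-optimal and $I$-optimal among all designs with $n$ runs. Such a design exists whenever $n_0$ is as in Theorem~\ref{thm:exist}.
\end{theorem}

Here $\eps=0$ for $r=\pm4$ and $\eps=-s$ for $r=\pm3$. For example, when $m\geq25$ and $n\equiv4\pmod{12}$ is large, the maximal determinant is
\[
 \frac{(m+1)^{m-1}}{3^q}\;n\,(n-4)^{p-m}\prod_{k=1}^{m-1}\left\{n-4+\frac{12k(m-k)}{m+1}\right\}.
\]
The formula does not hold for all $m$ and $n$. For $m=4$ and $n=16$ it gives $37\,748\,736$, whereas the enumeration of GES finds $38\,477\,824$.

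For an arbitrary run size write $n=n_1+\rho$, where $n_1$ is a multiple of four and $\rho\in\{-1,0,1,2\}$, and put
\[
 B(n)=\det\Sigma\;n_1^{p-|\rho|}(n_1+p\sgn\rho)^{|\rho|}.
\]

\begin{theorem}\label{thm:all}
For every $m\geq4$ and every $n\geq Cm^{5/2}\log^3m$,
\[
 \max_D\det A_D=B(n)\{1+O(m^3/n^2)\}.
\]
A determinant of this size is reached by a design of Theorem~\ref{thm:exist} with at most two runs added or one run deleted.
\end{theorem}

\section{Constructions and the proof of Theorem~\ref{thm:exist}}\label{sec:construct}

\subsection{Runs from two-level arrays}

Let $w=(w_1,\ldots,w_m)$ be an order and let $b\in\{1,-1\}^m$. Start with $w_1$, and adjoin $w_2,\ldots,w_m$ in turn, placing component $j$ at the right end if $b_j=1$ and at the left end if $b_j=-1$. Call the result $w^b$. With independent signs this is the one-shelf shuffle of card shuffling (Diaconis, Fulman and Holmes, 2013). We need only pairwise independence, because
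\begin{equation}\label{eq:shuffle}
 z_{ij}(w^b)=b_j\qquad\text{whenever $i$ precedes $j$ in $w$.}
\end{equation}

\begin{lemma}\label{lem:block}
There is an integer $h=O(m)$ such that, for every order $w$ and every integer $k\geq h$, some design with $4k$ runs contains $w$ and has information matrix $4kM_w$.
\end{lemma}
\begin{proof}
For every multiple $N$ of four there are at least $(1/3-o(1))N$ mutually orthogonal vectors in $\{1,-1\}^N$; see Theorem~1.1 of de Launey and Gordon (2001), and Graham and Shparlinski (2008) for the constant $1/2$. For $k\geq Cm$ there is therefore a $4k\times(m+1)$ matrix of signs with orthogonal columns. Change signs so that its first row and column consist of ones, and remove that column. Take the runs $w^b$, where $b$ ranges over the rows. The first row gives $w$. By~\eqref{eq:shuffle} every PWO column sums to zero, and two of them are orthogonal unless the two pairs have the same later member in $w$. If $i$ is the last of $i,j,k$, then $z_{ji}=z_{ki}=b_i$.
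\end{proof}

Call a list of orders \emph{balanced} if, among any three components, each is the last of the three equally often. A balanced list $\mathcal W$ satisfies
\begin{equation}\label{eq:balanced}
 \sum_{w\in\mathcal W}M_w=|\mathcal W|\,M_F .
\end{equation}
Lemma~\ref{lem:block} thus removes all conditions on four components. It remains to find short balanced lists with suitable lengths.

\subsection{Lists from affine planes}

Call a list \emph{uniform} if the six relative orders of any three components occur equally often. A uniform list is balanced, and both properties survive the deletion of components. The next lemma is the recursion in Section~3 of Yuster (2020), stated with the freedom that we shall need.

\begin{lemma}\label{lem:plane}
Let the components be the points of an affine plane of prime order $\pi\geq3$. For each parallel class choose a uniform list of $M$ orders of its lines, and for each line a uniform list of $M$ orders of its points. For each class and each $t\leq M$, form the order that takes the lines in their $t$th order and the points of each line in their $t$th order. Form a second order by reversing the points within every line. The resulting list of $2(\pi+1)M$ orders is uniform.
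\end{lemma}
\begin{proof}
A class contributes uniformly to three points that lie on one of its lines or on three of them. This settles collinear triples. A triangle $i,j,k$ has three remaining classes, those of its sides. The class of the side $ij$ gives $M/2$ copies of each of the four relative orders in which $i$ and $j$ are adjacent. Every relative order has two adjacent pairs, so the three classes together give it $M$ times.
\end{proof}

\begin{lemma}\label{lem:small}
On any $m\geq3$ symbols there is a uniform list of $f(m)=O(m\log m)$ orders such that, for all $i\neq j$, some order has $i$ immediately before $j$.
\end{lemma}
\begin{proof}
For bounded $m$ take all orders. Otherwise let $\pi$ be the least prime with $\pi^2\geq m$, apply Lemma~\ref{lem:plane} with the list for $\pi$ symbols, and delete $\pi^2-m$ points. The statement on adjacency is inherited, because any two points lie on a line. The prime number theorem with its classical error term gives $\pi=m^{1/2}\{1+O(1/\log m)\}$. Since $f(m)=2(\pi+1)f(\pi)$,
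\[
 \frac{f(m)}{m\log m}\leq\left\{1+O\left(\frac1{\log m}\right)\right\}\frac{f(\pi)}{\pi\log\pi}.
\]
Along the recursion $\log m$ decreases geometrically, so the product of the factors in braces is bounded.
\end{proof}

The lengths of these lists are divisible by high powers of two. To reach every multiple of 12 we need a balanced list that is longer than another by exactly three.

\begin{lemma}\label{lem:three}
There are balanced lists of $N$ and $N+3$ orders, with $N=O(m^{3/2}\log^2m)$.
\end{lemma}
\begin{proof}
Take a prime $\pi\geq3$ with $m\leq\pi^2\leq4m$. It suffices to treat the $\pi^2$ points of the plane. Fix a parallel class; in this proof a line means a line of this class. Number the lines, and the points of each line, by $1,\ldots,\pi$, and let $w$ be the resulting lexicographic order. Let $\mathcal A$ be the list of Lemma~\ref{lem:small} on $\pi$ symbols, with $f=f(\pi)$ orders.

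Assign each pair of lines $L<L'$ to one member $\sigma$ of $\mathcal A$ in which $L$ is immediately before $L'$. Split the pairs assigned to $\sigma$ by the parity of the position of $L$. This gives $2f$ groups, possibly empty, and the pairs within a group are disjoint. We call $L$ the \emph{lower} line of its pair. For each group, with its order $\sigma$, define orders $a_0,a_1,\ldots,a_\pi$ in which the points of every line are consecutive.
\begin{itemize}
\item For $x\geq1$, the lines of $a_x$ are in the order $\sigma$. The points of each lower line are in the order that ends with $x$ and is obtained from $\sigma$ by adding a constant modulo $\pi$ to all symbols.
\item The lines of $a_0$ are in the order $\sigma$ with the two lines of each pair of the group interchanged. The points of each lower line are in increasing order.
\item In all of $a_0,\ldots,a_\pi$, the points of every other line are in the order $\sigma$.
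\end{itemize}
Let $\mathcal L$ consist of these $2f(\pi+1)$ orders and $2\pi$ copies of $w$.

Consider the orders that $\mathcal L$ induces on the set of lines, or on the points of one line. Those coming from the $a_x$ with $x\geq1$ are contained, with multiplicity, in the union of $2\pi$ copies of $\mathcal A$ and two copies of each of its $\pi$ translates. Each of the other $2f+2\pi$ orders lies in some relabelled copy of $\mathcal A$. Each induced list therefore extends to a uniform list of $M=(6\pi+2f)f$ orders. By Lemma~\ref{lem:plane}, with copies of $\mathcal A$ for the other parallel classes, $\mathcal L$ is part of a uniform list of
\[
 N=2(\pi+1)M=O(m^{3/2}\log^2m)
\]
orders.

Add three further copies of $w$ to this list, and alter the members of $\mathcal L$ as follows.
\begin{enumerate}
\item[(a)] For each line, move that line to the end of one copy of $w$.
\item[(b)] For each $x$, take another copy of $w$ and move the $x$th point of every line to the end of its line.
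\item[(c)] For each group and each pair $L<L'$ in it, move the last point of $L$ to just after $L'$ in each of $a_1,\ldots,a_\pi$, and put $L$ back in front of $L'$ in $a_0$.
\end{enumerate}
For a triple of points, write $e_i$ for one occurrence of $i$ as the last of the three. The alterations (c) for a pair $L<L'$ affect only triples that meet both lines and have no point on a later line in $\sigma$. In particular, different pairs of one group affect different triples. Let $j\in L$ and $i\in L'$, and let $k$ be the third point.
\begin{itemize}
\item If $k$ is on an earlier line, then $a_1,\ldots,a_\pi$ contribute $e_j-e_i$ and $a_0$ contributes $e_i-e_j$.
\item If $k\in L'$, say with $k$ before $i$ in the order used on $L'$, the contributions are again $e_j-e_i$ and $e_i-e_j$.
\item If $k\in L$, say with $j<k$, they are $e_j+e_k-2e_i$ and $e_i-e_k$, with sum $e_j-e_i$.
\end{itemize}
The changes for all triples are therefore as follows, where $<$ refers to $w$.
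\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Triple & Copies of $w$ & (a) & (b) & (c)\\
\midrule
$i<j<k$, on three lines & $3e_k$ & $e_i+e_j-2e_k$ & $0$ & $0$\\
$i<j<k$, on one line & $3e_k$ & $0$ & $e_i+e_j-2e_k$ & $0$\\
$i<j<k$, only $j,k$ on one line & $3e_k$ & $e_i-e_k$ & $e_j-e_k$ & $0$\\
$j<k<i$, only $j,k$ on one line & $3e_i$ & $e_k-e_i$ & $0$ & $e_j-e_i$\\
\bottomrule
\end{tabular}
\end{center}
Every row adds up to $e_i+e_j+e_k$, so the new list is balanced.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

Let $\mathcal W$ be the list of Lemma~\ref{lem:small}, relabelled so that it contains $w$, and put $g=f(m)$. For $k\geq h+1$, apply Lemma~\ref{lem:block} with $4(k+s)$ runs to one copy of $w$ and with $4k$ runs to every other member of $\mathcal W$. By~\eqref{eq:balanced} the union has information matrix $4gkM_F+4sM_w$. This proves (ii) with $d_m=4g$.

For (i), let $0\leq j<g/3$, and apply Lemma~\ref{lem:block} also to the two lists of Lemma~\ref{lem:three}. Use $4(h+g-j)$ runs for each order of the shorter list and $4(h+j)$ runs for each order of the longer one. The information matrix becomes $n_0M_F+4sM_w$, where
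\[
 n_0=4N(2h+g)+12(h+j)+4gk .
\]
Both $N$ and $g$ are multiples of three. As $j$ and $k$ vary, $n_0$ runs through all multiples of 12 from $4N(2h+g)+12h+4g(h+1)=O(m^{5/2}\log^3m)$ onwards. \qed

\medskip
To illustrate the first step, the list $2341$, $1342$, $1243$ is balanced. The sign of the first component of an order plays no part, so the four rows $+++$, $+--$, $-+-$, $--+$ suffice. They give the 12-run OofA-OA
\[
 2341,\ 1423,\ 1324,\ 4321,\quad 1342,\ 2413,\ 2314,\ 4312,\quad 1243,\ 3412,\ 3214,\ 4213 .
\]

\section{Lower bounds and the proof of Theorem~\ref{thm:opt}}\label{sec:bounds}

In this section $n=n_0+r$ and $r=4s+\eps$ are as in Theorem~\ref{thm:opt}, and $y$ and $E$ are given by~\eqref{eq:y}. The last statement of the theorem follows from Theorem~\ref{thm:exist} on adding or deleting the run $w$ when $\eps\neq0$.

\subsection{The candidate matrix}

Order the labels by $w_1\prec\cdots\prec w_m\prec0$, orient the triples increasingly, and let $\med T$ be the middle label of $T$. The index $\emptyset$ is given a median of its own. By~\eqref{eq:shuffle}, $u_T(w^b)=b_{\med T}$ for every triple. The matrix~\eqref{eq:target} therefore corresponds to
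\begin{equation}\label{eq:ystar}
 y^*_{ST}=\eps+4s\,\mathbf1_{\{\med S=\med T\}},\qquad
 E_*=\eps\,vv^\top+4s\sum_{k=0}^{m-1}v^{(k)}v^{(k)\top}.
\end{equation}
Here $v^{(0)}$ is the restriction of $v$ to $\emptyset$, and $v^{(k)}$ for $k\geq1$ is its restriction to the $k(m-k)$ triples with median $w_{k+1}$. These vectors are orthogonal, have squared lengths $\ell_k$, and add up to $v$. By~\eqref{eq:det} and the matrix determinant lemma, \eqref{eq:target} has the determinant on the right of~\eqref{eq:main}. It remains to show that $\Psi(E)\geq\Psi(E_*)$ for every nonsingular design.

\subsection{Four and five labels}

A \emph{form} on a set of labels is a symmetric integer array $K(S,T)$, indexed by oriented triples, that is alternating and satisfies~\eqref{eq:cocycle} in each argument. A linear order $\prec$ gives the form $K^\prec(S,T)=\mathbf1_{\{\med S=\med T\}}$ on increasingly oriented triples. An entry $K(S,T)$ \emph{spans} the set $S\cup T$. In the next lemma entries are counted up to symmetry and orientation.

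\begin{lemma}\label{lem:five}
Let $K$ be a form with unit diagonal on a set $Q$ of four or five labels. Then at least two entries spanning $Q$ are nonzero. If $|Q|=5$, exactly two are nonzero, and these are $\pm1$, then $K=K^\prec$ for a linear order of $Q$.
\end{lemma}
\begin{proof}
First let $K$ be any form with constant diagonal $d_0$, and put $\kappa(ab|cd)=K(abc,abd)$. Regard $K$ as a bilinear form on the symbols $u_T$, subject to~\eqref{eq:cocycle}. Take the square of each side of $u_{abc}-u_{abd}=u_{cdb}-u_{cda}$, and pair~\eqref{eq:cocycle} with $u_{abc}$. This gives
\begin{equation}\label{eq:four}
 \kappa(ab|cd)=\kappa(cd|ab),\qquad \kappa(ab|cd)+\kappa(bc|ad)+\kappa(ca|bd)=d_0,
\end{equation}
and proves the case of four labels. Pairing $u_{icd}=u_{ica}+u_{cda}+u_{dia}$ with $u_{iab}$ gives
\begin{equation}\label{eq:five}
 K(iab,icd)-K(iab,acd)=\kappa(ia|bd)-\kappa(ia|bc).
\end{equation}

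Now let $Q=\{i,a,b,c,d\}$ and $d_0=1$. The two triples of a spanning entry share one label, its centre. The three entries with centre $i$ have the sum
\[
 P_i=K(iab,icd)+K(iac,idb)+K(iad,ibc),
\]
which is alternating in $a,b,c,d$. Adding~\eqref{eq:five} over the cyclic permutations of $b,c,d$ gives $P_i=\pm P_a$.

Suppose that at most two spanning entries are nonzero. Some centre then has none, so all five sums vanish and no centre has exactly one. We can therefore name the labels so that $K(iac,ibd)=K(iad,ibc)=\lambda$, possibly with $\lambda=0$, and all other spanning entries vanish. For $a\prec b\prec i\prec c\prec d$, the form $K'=K-\lambda K^\prec$ has no nonzero spanning entry. By~\eqref{eq:five} and the first part of~\eqref{eq:four}, its fifteen values of $\kappa$ are all equal, and by the second part they equal $(1-\lambda)/3$. Hence $\lambda\equiv1\pmod3$, so $\lambda\neq0$. If $|\lambda|=1$, then $\lambda=1$ and $K'=0$.
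\end{proof}

We apply this to a design. Since $n_0R_{ST}$ is a multiple of four, the congruence~\eqref{eq:mod4} holds for $y_{ST}$.
\begin{itemize}
\item If $\eps=0$, call $\bar u_T$ modulo four the \emph{colour} of $T$. Then $y_{ST}\equiv0\pmod4$ for equal colours and $y_{ST}\equiv2\pmod4$ for different colours. A set of labels is \emph{coherent} if all its triples have the same colour. The symbol $\eps t_St_T$ is read as zero.
\item If $\eps\neq0$, define signs $t_T$ by $\bar u_T\equiv\eps t_T\pmod4$. Then $t_\emptyset=1$ and $y_{ST}\equiv\eps t_St_T\pmod4$. A set is \emph{coherent} if $t$ satisfies~\eqref{eq:cocycle} on it.
\end{itemize}
In both cases
\begin{equation}\label{eq:round}
 (y_{ST}-\eps t_St_T)^2\leq2(y_{ST}^2-\eps^2).
\end{equation}
On a coherent set, $K(S,T)=s(y_{ST}-\eps t_St_T)/4$ is a form with unit diagonal, and
\[
 y_{ST}^2-\eps^2=16K(S,T)^2+8s\eps t_St_TK(S,T).
\]
When $K(S,T)\neq0$ this is at least $\gamma=r^2-\eps^2$, which is 16 or 8. Equality requires $K(S,T)=\pm1$, and if $\eps\neq0$ it requires $K(S,T)=t_St_T$.

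For a set $Q$ of four or five labels define the excess
\[
 e(Q)=\sum_{S\cup T=Q}(y_{ST}^2-\eps^2)-4\gamma,
\]
where the sum is over ordered pairs of triples. By Lemma~\ref{lem:five}, $e(Q)\geq0$ when $Q$ is coherent. For $y^*$ every excess is zero. Call a set of five labels \emph{bad} if it is incoherent or has positive excess. Call a set of six labels \emph{bad} if it is the union of two triples with $y_{ST}\neq\eps t_St_T$.

\subsection{From five labels to a linear order}

A binary tree, that is, a tree whose interior vertices have degree three, splits any four of its leaves into two pairs joined by disjoint paths. These splits determine the tree. We use the following result of Colonius and Schulze (1981) and Bandelt and Dress (1986). If one split is chosen for every four elements of a finite set, and the splits within every five elements come from a binary tree, then all the splits come from one binary tree.

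\begin{lemma}\label{lem:rigid}
Let $W$ be a set of at least seven labels that contains no bad set. Then there are a linear order of $W$ and signs $\tau_T$, equal to $t_T$ if $\eps\neq0$, such that
\[
 y_{ST}=\tau_S\tau_T\bigl(\eps+4s\,\mathbf1_{\{\med S=\med T\}}\bigr)\qquad\text{for all triples }S,T\subset W .
\]
\end{lemma}
\begin{proof}
The set $W$ is coherent, and by Lemma~\ref{lem:five} its form $K$ equals some $K^\prec$ on every five labels. Any four labels thus have exactly one split with $\kappa(ab|cd)=1$, and on five labels these are the splits of a binary tree. Let $\Gamma$ be the binary tree with leaf set $W$ that has all these splits.

For an interior vertex $c$ of $\Gamma$, number its three branches. Put $\phi_c(T)=0$ unless $T$ meets all three, and in that case let $\phi_c(T)$ be the sign of the resulting permutation. Two of any four leaves lie in one branch, so $\phi_c$ satisfies~\eqref{eq:cocycle}, and $K^\Gamma=\sum_c\phi_c\phi_c^\top$ is a form. Its restriction to a set of leaves is the form of the induced tree. When the interior vertices form a path, $K^\Gamma=K^\prec$ for an order of the leaves along the path. It follows that $K=K^\Gamma$ on every five labels. By~\eqref{eq:cocycle}, an entry for two disjoint triples is a sum of entries for intersecting triples, so $K=K^\Gamma$ on $W$.

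If all three branches at some vertex had two or more leaves, then $K$ would be nonzero for two disjoint triples, and their union would be bad. Every interior vertex is therefore adjacent to a leaf. Hence the interior vertices form a path and $K=K^\prec$. This proves the lemma for $\eps=0$.

Let $\eps\neq0$. Rename the labels $1,\ldots,|W|$ along $\prec$ and orient the triples increasingly. We must show that $t_T$ depends only on $\med T$. Since the excesses on five labels vanish, $t_{ajc}=t_{a'jc'}$ whenever $a\neq a'$ and $c\neq c'$. For $3\leq j\leq|W|-2$ there are at least two labels on each side of $j$ and at least three on one side, so these equalities connect all triples with median $j$. The relation $t_{123}=t_{12c}+t_{23c}-t_{13c}$ then gives $t_{12c}=t_{123}$. The median $|W|-1$ is treated in the same way.
\end{proof}

\subsection{The squared distance}

An incoherent set may have negative excess. We show that this gain is outweighed by the entries for disjoint triples. With sums over ordered pairs of triples, put
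\[
 \Xi_0=\sum_{S\cap T=\emptyset}(y_{ST}^2-\eps^2),\qquad
 \Xi=\sum_{S,T}\{y_{ST}^2-(y^*_{ST})^2\}=\Xi_0+\sum_Qe(Q).
\]

\begin{lemma}\label{lem:excess}
For $m\geq25$ we have $\Xi\geq\Xi_0/19+\sum_Q\max\{e(Q),0\}$, and there are at most $38\,\Xi$ bad sets.
\end{lemma}
\begin{proof}
Let $J$ be the number of incoherent sets of four or five labels. We claim that each has $e(Q)\geq-32$, and that
\begin{equation}\label{eq:J}
 32J\leq\tfrac{18}{19}\,\Xi_0 .
\end{equation}
The first statement follows at once. So does the second, because the number of bad sets is at most $\Xi_0+J+\sum_Q\max\{e(Q),0\}$.

Let $\eps=0$, and call a pair of triples mixed if their colours differ. A mixed pair has $y_{ST}^2\geq4$. By~\eqref{eq:cocycle}, any four labels contain an even number of triples of each colour. An incoherent set of four labels is thus spanned by eight ordered mixed pairs. In an incoherent set of five labels each colour occurs at least three times, because a triple lies in two sets of four labels. The spanning pairs form the Petersen graph, which is cubic with girth five, so at least five edges leave any set of three, four or five vertices. Hence every incoherent set is spanned by at least eight ordered mixed pairs, and $e(Q)\geq32-64$.

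Let $H$ and $H_0$ be the numbers of ordered mixed pairs that intersect and that are disjoint. For an intersecting mixed pair there are at least $\binom{\nu-5}3$ triples $U$ disjoint from both members, and each $U$ differs in colour from one member. Given disjoint $S$ and $U$, there are $3\binom{\nu-5}2$ triples $T\neq S$ that meet $S$ and avoid $U$. Therefore $H\binom{\nu-5}3\leq6\binom{\nu-5}2H_0$, and
\[
 32J\leq4H\leq\frac{18}{\nu-7}\,4H_0\leq\frac{18}{\nu-7}\,\Xi_0 .
\]
This gives~\eqref{eq:J}, since $\nu\geq26$.

Let $\eps\neq0$. All $y_{ST}$ are odd, so $e(Q)\geq-4\gamma=-32$. Let $J_4$ be the number of incoherent sets of four labels. If $Q$ is one of them and $S$ is disjoint from it, then $y_{ST}\neq\eps t_St_T$ for some $T\subset Q$, because $y$ satisfies~\eqref{eq:cocycle} in its second argument and $t$ does not. This pair contributes at least 8 to $\Xi_0$ and arises from at most $\nu-6$ sets $Q$. Hence
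\[
 \Xi_0\geq\frac8{\nu-6}\binom{\nu-4}3J_4=\frac43(\nu-4)(\nu-5)J_4 .
\]
Any four of the five relations~\eqref{eq:cocycle} on five labels imply the fifth. An incoherent set of five labels thus contains at least two incoherent sets of four, and $J\leq(\nu-2)J_4/2$. So $32J\leq12(\nu-2)\Xi_0/\{(\nu-4)(\nu-5)\}$, which gives~\eqref{eq:J} for $\nu\geq26$.
\end{proof}

Including the index $\emptyset$, we obtain
\begin{equation}\label{eq:Delta}
 \Delta:=\tr E^2-\tr E_*^2=\frac9{\nu^2}\,\Xi+\frac6\nu\sum_{T\neq\emptyset}(y_{\emptyset T}^2-\eps^2)\geq\frac9{\nu^2}\,\Xi\geq0 .
\end{equation}
A design satisfying~\eqref{eq:target} therefore also minimises the squared distance from the full design used by GES, which equals $(\tr E^2-r^2p)/n^2$. No lower bound on $n$ is needed for this statement.

\subsection{The higher traces}

We shall bound $|\tr E^k-\tr E_*^k|$ by a multiple of $\Delta$ for every $k\geq3$. The first step replaces $y$ by a bounded array.

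\begin{lemma}\label{lem:traces}
Let $y'$ be a symmetric array with $|y'_{ST}|\leq12$ and $3(y_{ST}-y'_{ST})\in\mathbb Z$, and put $E'_{ST}=v_Sv_Ty'_{ST}$. If $\|E\|\leq12p$, then
\[
 |\tr E^k-\tr E'^k|\leq(Cp)^{k-2}\|E-E'\|^2\qquad(k\geq3).
\]
\end{lemma}
\begin{proof}
Put $G=E-E'$, so that $\|E'\|\leq12p$ and $\|G\|\leq24p$, and expand $(E'+G)^k$. There are fewer than $2^k$ products with two or more factors $G$, and each has trace at most $(24p)^{k-2}\|G\|^2$ in absolute value. The products with one factor $G$ contribute $k\tr(GE'^{k-1})$. The entries of $E'^{k-1}$ are bounded by $12^{k-1}p^{k-2}v_Sv_T$, and $\sum v_Sv_T|G_{ST}|\leq3\|G\|^2$ by the condition on $y-y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Suppose that $\Psi(E)\leq\Psi(E_*)$. Since $\|E_*\|\leq4p$, we have $\Psi(E_*)\leq32p^2/n_0^2$, and $\|E\|\leq12p$ by~\eqref{eq:apriori}.

Say that two indices \emph{touch} if they are equal or share a label. If $S$ and $T$ do not touch, put $y'_{ST}=\eps t_St_T$. If they touch, put $y'_{ST}=y_{ST}$ when $|y_{ST}|\leq12$ and $y'_{ST}=0$ otherwise. For a set $Q$ of four or five labels, $e(Q)\geq\sum_{S\cup T=Q}y_{ST}^2-64$. The squares of the entries spanning $Q$ that were replaced by zero therefore add up to at most $2\max\{e(Q),0\}$. Together with~\eqref{eq:round}, Lemma~\ref{lem:excess} and~\eqref{eq:Delta}, this gives $\|E-E'\|^2\leq38\Delta$. By Lemma~\ref{lem:traces},
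\begin{equation}\label{eq:step1}
 |\tr E^k-\tr E'^k|\leq(Cp)^{k-2}\Delta\qquad(k\geq3).
\end{equation}

Next we compare $E'$ with $E_*$. The trace of $E'^k$ is a sum over the closed walks $(S_1,\ldots,S_k)$. The term of a walk is its \emph{weight} $\prod_iv_{S_i}^2$ times its \emph{value} $\prod_iy'_{S_iS_{i+1}}$, where $S_{k+1}=S_1$. A walk in which no two consecutive indices touch has value $\eps^k$, both for $y'$ and for $y^*$. Let $\mathcal K$ be the set of the other walks. A triple touches a fraction at most $9/\nu$ of all triples, so the total weight $\omega$ of $\mathcal K$ is at most $9kp^k/\nu$.

Let $W$ be a uniformly random set of $\min(3k,\nu)$ labels. Let $\Theta(W)$ be the sum of the terms of those walks in $\mathcal K$ whose labels all lie in $W$, each term being divided by the probability of that event. The expectation of $\Theta(W)$ is the contribution of $\mathcal K$ to $\tr E'^k$. Define $\Theta_*(W)$ in the same way from $y^*$. Any two linear orders of sets of equal size are isomorphic, so $\Theta_*(W)$ is a constant $\Theta_*$. If $W$ contains no bad set, then $\Theta(W)=\Theta_*$ by Lemma~\ref{lem:rigid}, because the signs $\tau_T$, with $\tau_\emptyset=1$, cancel along a closed walk.

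If every value is replaced by one, the sum defining $\Theta(W)$ no longer depends on $W$, and so equals its expectation $\omega$. Hence $|\Theta(W)|$ and $|\Theta_*|$ are always at most $12^k\omega$. There are at most $38\,\Xi\leq5\nu^2\Delta$ bad sets, and each lies in $W$ with probability at most $(3k/\nu)^5$. Since $p\leq\nu^2$, it follows that
\begin{equation}\label{eq:step2}
 |\tr E'^k-\tr E_*^k|\leq2\cdot12^k\cdot\frac{9kp^k}\nu\cdot5\nu^2\Delta\left(\frac{3k}\nu\right)^5\leq(Cp)^{k-2}\Delta\qquad(k\geq3).
\end{equation}

Substituting~\eqref{eq:Delta}, \eqref{eq:step1} and~\eqref{eq:step2} into the power series of $\psi$ gives, for $n_0/p$ larger than an absolute constant,
\[
 \Psi(E)-\Psi(E_*)\geq\frac\Delta{n_0^2}\left\{\frac12-\sum_{k\geq3}\left(\frac{Cp}{n_0}\right)^{k-2}\right\}\geq\frac\Delta{4n_0^2}\geq0 .
\]
Thus no design has $\Psi(E)<\Psi(E_*)$, for either criterion.
\end{proof}

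The proof also describes the case of equality. Then $\Delta=0$, there are no bad sets, and the conclusion of Lemma~\ref{lem:rigid} holds on all $m+1$ labels.

\section{The remaining run sizes}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For the upper bound, define $y$, $E$ and $\Psi$ with $n_1$ in place of $n_0$ and with $\psi(x)=x-\log(1+x)$. Put $\Psi_0=|\rho|\,\psi(p\sgn\rho/n_1)$. By~\eqref{eq:det},
\[
 \log\{\det A_D/B(n)\}=\Psi_0-\Psi(E).
\]
We may assume that $\Psi(E)\leq\Psi_0$, and then $\|E\|\leq12p$ by~\eqref{eq:apriori}. Define an array $y'$ as follows.
\begin{itemize}
\item If $\rho=0$, put $y'=0$.
\item If $\rho=\pm1$, define signs by $\bar u_T\equiv\rho t_T\pmod4$ and put $y'_{ST}=\rho t_St_T$.
\item If $\rho=2$, divide the indices into two classes according to $\bar u_T$ modulo four. Put $y'_{ST}=0$ between the classes. Within a class put $y'_{ST}=2$ if $y_{ST}\geq0$ and $y'_{ST}=-2$ otherwise.
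\end{itemize}
Let $E'_{ST}=v_Sv_Ty'_{ST}$. In the first two cases $\Psi(E')=\Psi_0$. In the third, $E'$ has two diagonal blocks with Frobenius norms $2p_1$ and $2p_2$, where $p_1+p_2=p$. Since $\psi(x)/x^2$ is decreasing and $\psi$ is convex,
\[
 \Psi(E')\geq\psi(2p_1/n_1)+\psi(2p_2/n_1)\geq\Psi_0 .
\]

By~\eqref{eq:mod4}, we have $(y_{ST}-y'_{ST})^2\leq2\{y_{ST}^2-(y'_{ST})^2\}$ unless $S$ and $T$ share exactly two labels. For those $O(m^4)$ pairs the inequality holds after adding 16 on the right. Therefore $\|E-E'\|^2\leq2(\tr E^2-\tr E'^2)+O(m^2)$. For $n_1\geq Cp$, Lemma~\ref{lem:traces} gives
\[
 \Psi(E)-\Psi(E')\geq\frac{\tr E^2-\tr E'^2}{2n_1^2}-\frac{\|E-E'\|^2}{4n_1^2}\geq-O(m^2/n^2).
\]
Hence $\det A_D\leq B(n)\{1+O(m^2/n^2)\}$.

For the lower bound write $n_1=n_0+4s$, with $n_0$ a multiple of 12 and $s\in\{-1,0,1\}$, and take the design of Theorem~\ref{thm:exist}, with information matrix $A$. By~\eqref{eq:ystar}, the nonzero eigenvalues of $M_F^{-1}M_w$ are the $\ell_k$. So $M_F^{-1/2}AM_F^{-1/2}=n_1I+G$, where $G$ has trace zero, eigenvalues of size $O(m)$, and $\tr G^2=O(m^3)$. Since $x(a)^\top M_F^{-1}x(a)=p$ for every order,
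\[
 \det A=n_1^p\det\Sigma\,\{1+O(m^3/n^2)\},\qquad
 x(a)^\top A^{-1}x(a')=\frac{x(a)^\top M_F^{-1}x(a')}{n_1}+O(m^3/n^2).
\]
If $\rho=1$, add the run $w$, and if $\rho=-1$, delete it. If $\rho=2$, add $w$ and an order $a$ with $\{x(w)^\top M_F^{-1}x(a)\}^2\leq p$. Such an order exists because the mean of this square over all $a$ is $p$. In each case the matrix determinant lemma gives the determinant $B(n)\{1+O(m^3/n^2)\}$.
\end{proof}

\section{Foldover designs}\label{sec:fold}

A foldover design $D\cup\widetilde D$ consists of a design $D$ with $n$ runs and the reverses of these runs. Its information matrix is obtained from $2A_D$ by replacing the off-diagonal entries in the row and column of the intercept by zeros.

\begin{corollary}
\begin{enumerate}
\item[(i)] For $m\geq4$, a foldover OofA-OA with at least $Cm^{5/2}\log^3m$ runs exists if and only if the run size is a multiple of $24$.
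\item[(ii)] Under the conditions of Theorem~\ref{thm:opt}, if $D$ satisfies~\eqref{eq:target}, then $D\cup\widetilde D$ is $D$-optimal and $I$-optimal among all foldover designs with $2n$ runs.
\end{enumerate}
\end{corollary}
\begin{proof}
Necessity in (i) is Corollary~2 of GES, and sufficiency follows by folding over the arrays of Theorem~\ref{thm:exist}. For (ii), both criteria for $D\cup\widetilde D$ are monotone functions of $\Psi(E^\circ)$, where $E^\circ$ is $E$ without the row and column $\emptyset$. Lemmas~\ref{lem:five} to~\ref{lem:excess} involve only triples. The rest of Section~\ref{sec:bounds} applies with the index $\emptyset$ omitted, in which case $\Delta=9\,\Xi/\nu^2$.
\end{proof}

Suppose that the mean contains an arbitrary term that is unchanged by reversal. By Theorem~7 of GES, every design with an even number of runs, at least $2q$, that is $D$-optimal for the PWO effects is then a foldover design. The designs in (ii) are therefore $D$-optimal among all designs under that model.

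GES also bound $V=\tr(E^\circ)^2-r^2q$ from below, by a quantity of order $m^2$ when $r=\pm4$, and they note that their bound need not be attained. For $m\geq25$ and large $n\equiv\pm4\pmod{12}$, Lemma~\ref{lem:excess} and Theorem~\ref{thm:exist} give the exact minimum, which is of order $m^3$:
\[
 \min V=16\left(\sum_{k=1}^{m-1}\ell_k^2-q\right)=\frac{24m(m-1)(m^2+1)}{5(m+1)}-16q .
\]

\section{Concluding remarks}\label{sec:end}

Divisibility by 12 is the only obstacle to an OofA-OA once the run size exceeds $m^{5/2+o(1)}$. We have not lowered this threshold to a constant multiple of $p$. Theorem~\ref{thm:exist}(ii) comes within a factor $O(\log m)$ of $p$, but only along an arithmetic progression. The loss in part (i) comes from Lemma~\ref{lem:three}. The upper bounds on the determinant already hold for $n\geq Cm^2$, so shorter lists in that lemma would extend all three theorems at once.

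For $n\equiv2,5,6,7,10,11\pmod{12}$ this paper gives the maximal determinant only up to the error in Theorem~\ref{thm:all}. The argument for $r=\pm3$ does not carry over to $r=\pm5$. There $s\eps=1$, so the cheapest nonzero entries have $K(S,T)=-t_St_T$, and this cannot hold for three triples that have a common median and are otherwise disjoint.

The results concern large designs, and we have not tried to make the constant $C$ small. The condition $m\geq25$ is used essentially only in the counting argument of Lemma~\ref{lem:excess}. We do not know the smallest number of components for which Theorem~\ref{thm:opt} remains true.

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}
\hspace*{-1.5em}Bandelt, H.-J. and Dress, A. (1986). Reconstructing the shape of a tree from observed dissimilarity data. \emph{Adv. Appl. Math.} 7, 309--343.

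Chen, J., Mukerjee, R. and Lin, D. K. J. (2020). Construction of optimal fractional order-of-addition designs via block designs. \emph{Statist. Probab. Lett.} 161, 108728.

Colonius, H. and Schulze, H. H. (1981). Tree structures for proximity data. \emph{British J. Math. Statist. Psych.} 34, 167--180.

de Launey, W. and Gordon, D. M. (2001). A comment on the Hadamard conjecture. \emph{J. Combin. Theory Ser. A} 95, 180--184.

Diaconis, P., Fulman, J. and Holmes, S. (2013). Analysis of casino shelf shuffling machines. \emph{Ann. Appl. Probab.} 23, 1692--1720.

Ehlich, H. (1964). Determinantenabsch\"atzungen f\"ur bin\"are Matrizen. \emph{Math. Z.} 83, 123--132.

Galil, Z. and Kiefer, J. (1980). $D$-optimum weighing designs. \emph{Ann. Statist.} 8, 1293--1306.

Gentle, A. R. (2023). A polynomial construction of perfect sequence covering arrays. \emph{Algebr. Comb.} 6. arXiv:2209.15234.

Georgiou, S. D., Evangelaras, H. and Stylianou, S. (2026). Exact optimality and foldover designs in order-of-addition experiments. arXiv:2611.08793.

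Graham, S. W. and Shparlinski, I. E. (2008). On RSA moduli with almost half of the bits prescribed. \emph{Discrete Appl. Math.} 156, 3150--3154.

Kuperberg, G., Lovett, S. and Peled, R. (2017). Probabilistic existence of regular combinatorial structures. \emph{Geom. Funct. Anal.} 27, 919--972.

Peng, J., Mukerjee, R. and Lin, D. K. J. (2019). Design of order-of-addition experiments. \emph{Biometrika} 106, 683--694.

Schoen, E. D. and Mee, R. W. (2023). Order-of-addition orthogonal arrays to study the effect of treatment ordering. \emph{Ann. Statist.} 51, 1877--1894.

Tarui, J., Itoh, T. and Takei, Y. (2003). A nearly linear size 4-min-wise independent permutation family by finite geometries. In \emph{APPROX--RANDOM 2003}, Lecture Notes in Computer Science 2764, 396--408.

Tsai, S.-F. (2022). Generating optimal order-of-addition designs with flexible run sizes. \emph{J. Statist. Plann. Inference} 218, 147--163.

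Van Nostrand, R. C. (1995). Design of experiments where the order of addition is important. In \emph{ASA Proceedings of the Section on Physical and Engineering Sciences}, 155--160.

Voelkel, J. G. (2019). The design of order-of-addition experiments. \emph{J. Qual. Technol.} 51, 230--241.

Wojtas, M. (1964). On Hadamard's inequality for the determinants of order non-divisible by 4. \emph{Colloq. Math.} 12, 73--83.

Yuster, R. (2020). Perfect sequence covering arrays. \emph{Des. Codes Cryptogr.} 88, 585--593.
\par\endgroup

\end{document}
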